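\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Hilbert spaces of Lipschitz functions on groups]{Hilbert spaces among the invariant pointwise closed subspaces of Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doucha asked whether an invariant pointwise closed space of Lipschitz functions can be infinite-dimensional and reflexive, and proved that over $\Z^d$ it cannot. We answer his question affirmatively. Over every finitely generated acylindrically hyperbolic group there is such a space isometric to $\ell_2$, and every $L_p[0,1]$, $1\le p<\infty$, occurs as a canonical predual. Over a suitable group, finitely many convolution equations suffice to define $\ell_2$.

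For linear groups we obtain an alternative. A finitely generated linear group in characteristic zero carries an invariant pointwise closed space of Lipschitz functions isomorphic to $\ell_2$ if and only if it is not virtually solvable.
\end{abstract}
\maketitle

\section{Introduction}
The Lipschitz-free space over an infinite metric space contains a complemented copy of $\ell_1$ \cite{CDW}, so it is never reflexive. For a finitely generated group $G$, Doucha \cite{Do} proposed a natural class of smaller spaces. They are the preduals $\FF_X(G)$ of the translation-invariant pointwise closed subspaces $X\subseteq\Lip_0(G)$. Each such $X$ consists of the Lipschitz solutions of a system of convolution equations, the model case being the Lipschitz harmonic functions.

The guiding question of \cite{Do} is whether this class contains an infinite-dimensional reflexive space. The results there are all obstructions. A non-zero function with a $c_0$-gradient forces $X$ to contain $\ell_\infty$, and over $\Z^d$ every $X$ is finite-dimensional or non-separable. Even an infinite-dimensional separable example was missing.

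The analogous problem for bounded functions is older. Glicksberg \cite{Gl} proved that reflexive invariant subspaces of $L_\infty(G)$ are finite-dimensional for $G$ locally compact abelian. Bekes \cite{Be} found a locally compact group for which $L_\infty(G)$ has an infinite-dimensional reflexive left invariant subspace. Here the group is finitely generated and given in advance, and the subspace must be cut out by finitely supported equations.

\subsection{Main results}
We show that the answer is positive, with Hilbert space itself as an example, over two large classes of groups.

\begin{theorem}\label{thm:A}
Let $G$ be a finitely generated acylindrically hyperbolic group and $1\le p<\infty$. There is an invariant pointwise closed subspace $X\subseteq\Lip_0(G)$ such that $\FF_X(G)$ is linearly isometric to $L_p[0,1]$. For $p=2$, both $X$ and $\FF_X(G)$ are isometric to $\ell_2$.
\end{theorem}

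This covers all non-elementary hyperbolic groups, including those with property (T). For linear groups we find the exact dividing line, which is that of the Tits alternative. In particular, $\mathrm{SL}_n(\Z)$ is on the positive side for every $n\ge2$.

\begin{theorem}\label{thm:B}
For a finitely generated linear group $G$ over a field of characteristic zero, the following are equivalent.
\begin{enumerate}
\item $G$ is not virtually solvable.
\item For every $1\le p<\infty$ there is an invariant pointwise closed $X\subseteq \Lip_0(G)$ with $\FF_X(G)$ isomorphic to $L_p[0,1]$.
\item Some invariant pointwise closed subspace of $\Lip_0(G)$ is isomorphic to $\ell_2$.
\end{enumerate}
\end{theorem}

The negative half needs neither linearity nor pointwise closedness.

\begin{theorem}\label{thm:C}
Let $G$ be finitely generated and virtually solvable. Every norm-closed invariant subspace of $\Lip_0(G)$ isomorphic to a Hilbert space is finite-dimensional.
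\end{theorem}

Example \ref{ex:finite} gives a short explicit copy of $\ell_2$ which is moreover of finite type. The general construction, in Section \ref{sec:glue}, glues copies of $[0,1)$ along a weighted forest until one orbit is dense in the sphere of $L_p$, in a strong algebraic sense. It is a measurable version of the gluing of cosets used to build highly transitive actions; see Hull and Osin \cite{HO} and the earlier sources named there. Sections \ref{sec:hyp} and \ref{sec:lin} supply the ping-pong that the construction needs. For linear groups this builds on Tits \cite{Ti}, and the idea of keeping limit sets of small Hausdorff dimension appears in work of Dey and Hurtado \cite{DH}. Theorem \ref{thm:C} is proved in Section \ref{sec:solv}. A relative of it for finite groups is Green's theorem on the width of transitive sets \cite{Gr}.

Two matters are not addressed. We do not decide whether a solvable group can carry a reflexive example that is not Hilbertian. Also, the canonical affine actions on our preduals have fixed points, so they do not bear on the proper actions discussed in \cite{Do}.

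\section{Preliminaries}
\subsection{Lipschitz functions on groups}
Let $G$ have a finite symmetric generating set $S$. The space $\Lip_0(G)$ consists of the functions $f:G\to\R$ with $f(1)=0$ and
\[\Lip(f)=\sup_{g\in G,\,s\in S}|f(gs)-f(g)|<\infty .\]
It is the dual of the Lipschitz-free space $\FF(G)$, which is densely spanned by the evaluations $\delta_g$. Invariance refers to the action $(h\cdot f)(g)=f(h^{-1}g)-f(h^{-1})$. For a pointwise closed $X$ we put $\FF_X(G)=\FF(G)/X_\perp$, so that $\FF_X(G)^*=X$.

\subsection{Saturating vectors}
Matrix coefficients of a representation form an invariant space. However, if the orbit of the chosen vector is linearly independent, then every function is a pointwise limit of coefficients. So a dense orbit is not enough, and we need many exact linear relations.

\begin{definition}
Let a group $\Gamma$ act by linear isometries on a real Banach space $E$. A unit vector $v$ is \emph{saturating} if $M=\spn\Gamma v$ is dense in $E$ and $M$ is a union of finite-dimensional subspaces $M_0$ such that $\Gamma v\cap M_0$ is dense in the unit sphere of $M_0$.
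\end{definition}

In that case every linear functional $\ell$ on $M$, continuous or not, satisfies
\begin{equation}\label{eq:sat}
\sup_{g\in\Gamma}|\ell(gv)|=\|\ell\|\in[0,\infty].
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $G$ be finitely generated, and let a subgroup $G_0$ of finite index $m$ act on $E$ with a saturating vector $v$. Then there is an invariant pointwise closed $X\subseteq\Lip_0(G)$ with $\FF_X(G)$ isomorphic to $E^m$. If $m=1$, then $\FF_X(G)$ is isometric to $E$.
\end{lemma}
\begin{proof}
Induce the action to an $\ell_1$-sum $\tilde E$ of $m$ copies of $E$, and put $\tilde M=\spn Gv$. Then \eqref{eq:sat} holds for $G$ and $\tilde M$. For a linear functional $\ell$ on $\tilde M$ let $f_\ell(g)=\ell(gv-v)$. Then
\[\Lip(f_\ell)=\sup_{g\in G,\,s\in S}|\ell(g(sv-v))|\le2\|\ell\|.\]
The vectors $hv-v$ approximate $-2v$ inside a finite-dimensional space, so $v=\sum_ic_i(h_iv-v)$ for finitely many $c_i\in\R$ and $h_i\in G$. Hence $\ell(gv)=\sum_ic_i(f_\ell(gh_i)-f_\ell(g))$, and \eqref{eq:sat} gives
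\begin{equation}\label{eq:lower}
\|\ell\|\le C\,\Lip(f_\ell)
\end{equation}
with $C$ independent of $\ell$.

The space $X=\{f_\ell:\ell\in\tilde E^*\}$ is invariant, since $h\cdot f_\ell=f_{\ell\circ h^{-1}}$. Let $f\in\Lip_0(G)$ be a pointwise limit of elements of $X$. Then $f$ respects all linear relations among the vectors $gv-v$, which span $\tilde M$. Thus $f=f_\ell$ for a linear functional $\ell$ on $\tilde M$, and $\ell$ is bounded by \eqref{eq:lower}. So $X$ is pointwise closed.

The operator $\FF(G)\to\tilde E$, $\delta_g\mapsto gv-v$, has adjoint $\ell\mapsto f_\ell$, which is an isomorphism onto $X$. It therefore induces an isomorphism $\FF_X(G)\to\tilde E$. If $m=1$, one orbit is dense in the sphere of $E$, hence all are. Then $\Lip(f_\ell)=\max_s\|sv-v\|\cdot\|\ell\|$, so the isomorphism is a multiple of an isometry.
\end{proof}

Recall from \cite{Do} that $X$ is \emph{of finite type} if the functions in $X$ plus the constants are exactly the Lipschitz solutions of finitely many equations $\sum_hy(h)f(gh)=0$ $(g\in G)$, with $y\in\R[G]$.

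\begin{example}\label{ex:finite}
Let $P$ be the group of permutations of $\Z$ that agree with a translation outside a finite set. It is generated by the shift $t$ and a transposition, and it permutes the basis $(e_n)$ of $\ell_2(\Z)$. Let $r$ rotate $\spn\{e_0,e_1\}$ by an angle $\theta\notin\pi\mathbb Q$ and fix the other $e_n$. Put $G=\langle P,r\rangle$. On any finite set of coordinates, conjugates of $r$ generate a dense subgroup of the special orthogonal group. So $e_0$ is saturating, and Lemma \ref{lem:transfer} gives a space $X$ isometric to $\ell_2$.

We check that $X$ is of finite type. The stabilizer $P_0$ of $0$ is isomorphic to $P$. Let $I\subseteq\R[G]$ be the left ideal generated by the elements $h-1$, for $h$ in a finite generating set of $P_0$, together with
\[y_1=r-\cos\theta-(\sin\theta)\,t,\qquad rt+\sin\theta-(\cos\theta)\,t,\qquad (r-1)t^2 .\]
Let $e_n'$ be the class of $t^n$ in $\R[G]/I$. The group $P$ permutes the $e_n'$ as it permutes the $e_n$, and $r$ acts on $e_0',e_1',e_2'$ as it does on $e_0,e_1,e_2$. For $n\ne0,1$ the transposition $(2\ n)$ commutes with $r$, so $re_n'=e_n'$. Hence the $e_n'$ span $\R[G]/I$, and $I$ is the annihilator of $e_0$.

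Let $J$ be the augmentation ideal. The functions annihilating $I\cap J$ are those of the form $g\mapsto\ell(ge_0)+c$ with $\ell$ linear, and by \eqref{eq:lower} the Lipschitz ones form $X$ plus the constants. Since $y_1\notin J$, we can subtract multiples of $y_1$ from the other generators of $I$ to move them into $J$. These, together with the elements $(s-1)y_1$, $s\in S$, generate $I\cap J$ as a left ideal.
\end{example}

\section{The gluing construction}\label{sec:glue}
Let $A\subseteq\Gamma$ be symmetric with $1\in A$, and let $t\in\Gamma$. A word
\begin{equation}\label{eq:word}
w=a_0t^{\eps_1}a_1\cdots t^{\eps_m}a_m,\qquad m\ge1,\ a_i\in A,\ \eps_i=\pm1,
\end{equation}
is \emph{admissible} if $a_i\ne1$ whenever $0<i<m$ and $\eps_{i+1}=-\eps_i$. Let $W(A,t)\subseteq\Gamma$ be the set of values of admissible words.

\begin{definition}
A \emph{thin family} on $\Gamma$ is a family $\TT$ of symmetric subsets containing $1$ such that:
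\begin{itemize}
\item[(T1)] $\{1\}\in\TT$, and $FAF^{-1}\in\TT$ whenever $A\in\TT$ and $F\ni1$ is finite;
\item[(T2)] for each $A\in\TT$ there is $t\in\Gamma$ with $1\notin W(A,t)$ and $A\cup W(A,t)\in\TT$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:glue}
If a countable group $\Gamma$ has a thin family and $1\le p<\infty$, then $\Gamma$ acts by linear isometries on $L_p[0,1]$ with a saturating vector.
\end{theorem}
\begin{proof}
Let $Y=[0,1)$ and $Z=\Gamma\times Y$, with the product of counting and Lebesgue measures, and let $\Gamma$ act on the first coordinate from the left. Let $\mathcal D$ be the span of the indicators of the sets $\{g\}\times J$, with $J$ a dyadic interval. List the rational combinations of these indicators as $f_1,f_2,\dots$. Enumerate $\Gamma$ starting with $1$, and choose increasing finite initial segments $F_n$ exhausting $\Gamma$ such that $f_n$ is supported in $F_n\times Y$.

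We construct $\Gamma$-invariant graphs $\GG_0\subseteq\GG_1\subseteq\cdots$ on $Z$. Each oriented edge carries a non-zero real weight, which is $\Gamma$-invariant and is inverted when the edge is reversed. The edges will come from countably many Borel bijections $U\to U'$ between Borel subsets of $Z$. For each of these, moving the values of a function along the edges and multiplying them by the weights will be an isometry of $L_p(U)$ onto $L_p(U')$.

The \emph{label} of a path from $(g,y)$ to $(g',y')$ is $g^{-1}g'$, and a path is \emph{reduced} if it does not backtrack. We shall find $T_n\in\TT$ such that:
\begin{itemize}
\item[(a)] every non-trivial reduced path in $\GG_n$ has label in $T_n\setminus\{1\}$;
\item[(b)] if the path uses an edge outside $\GG_{n-1}$, its label is not in $F_n^{-1}F_n$.
\end{itemize}

By (a), $\GG_n$ is a forest, and each component meets each $\{g\}\times Y$ at most once. Let $D_n$ be the Borel set of points whose first coordinate is least in their component. For $f\in L_p(Z)$ supported on finitely many sets $\{g\}\times Y$, put
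\[q_nf(z)=\sum_{z'}m(z',z)f(z'),\qquad z\in D_n.\]
Here $z'$ runs over the component of $z$, and $m(z',z)$ is the product of the weights along the path from $z'$ to $z$. The map $q_n$ is an isometry of each $L_p(\{g\}\times Y)$ into $L_p(D_n)$, because it is piecewise a composition of the edge isometries.

\smallskip\noindent\textbf{The inductive step.}
Start with no edges and $T_0=\{1\}$. If $q_{n-1}f_n=0$ almost everywhere, change nothing at stage $n$. Otherwise let
\[w_n=q_{n-1}f_n/\|q_{n-1}f_n\|,\qquad U=\{w_n\ne0\}\subseteq D_{n-1}\cap(F_n\times Y).\]
By the isomorphism theorem for non-atomic standard probability spaces, there is a Borel bijection $\psi:Y\to U$ carrying Lebesgue measure to $|w_n|^p\,dz$. Apply (T2) to $A=F_nT_{n-1}F_n^{-1}$ to get $t=t_n$, and let $T_n=A\cup W(A,t)$. For all $g\in\Gamma$ and $y\in Y$, add an edge from the \emph{source} $(gt,y)$ to the \emph{target} $g\psi(y)$, with weight $w_n(\psi(y))$. The isometry requirement holds by the choice of $\psi$.

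A new edge has label $t^{-1}b$ with $b\in F_n$, or $b^{-1}t$ when reversed. Consider a reduced path that uses new edges. The old subpaths before, between and after them have labels $\tau_i\in T_{n-1}$. Absorbing the letters $b^{\pm1}$ into the $\tau_i$, we write the label of the path in the form \eqref{eq:word}. We check that this word is admissible.

Suppose $(\eps_i,\eps_{i+1})=(1,-1)$. The old subpath joins two sources and $a_i=\tau_i$. If $a_i=1$, the subpath is trivial by (a). As each point is the source of exactly one new edge, the path would backtrack.

Suppose $(\eps_i,\eps_{i+1})=(-1,1)$. The old subpath joins targets $g\psi(y)$ and $g'\psi(y')$, and $a_i=g^{-1}g'$. If $a_i=1$, then $\psi(y)$ and $\psi(y')$ lie in one component of $\GG_{n-1}$. Both belong to $D_{n-1}$, so $y=y'$. The subpath is then trivial, and again the path would backtrack.

This proves (a). For $h,h'\in F_n$ we still have $ha_0\in A$ and $a_mh'^{-1}\in A$. So the label cannot equal $h^{-1}h'$, which proves (b).

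\smallskip\noindent\textbf{The limit.}
Define $D$ and $q$ in the same way for the forest $\GG=\bigcup_n\GG_n$. By (b), two points of $F_n\times Y$ joined in $\GG$ are already joined in $\GG_{n-1}$. Hence $D$ and $D_{n-1}$ agree on $F_n\times Y$, and $q=q_{n-1}$ on functions supported there.

The set $D$ contains $\{1\}\times Y$, so $E=L_p(D)$ is isometric to $L_p[0,1]$. For $g\in\Gamma$, the set $gD$ also meets each component exactly once. Weighted transport along the forest is therefore an isometry of $L_p(gD)$ onto $L_p(D)$. Composing it with translation by $g$, we get an isometry $\pi(g)$ of $E$ with $\pi(g)qf=q(gf)$. Since $q(\mathcal D)$ is dense in $E$, this is a representation.

Let $v=q(\mathbf 1_{\{1\}\times Y})$. Whenever $qf_n\ne0$, the edges of stage $n$ give the exact identity
\[\pi(t_n)v=q(\mathbf 1_{\{t_n\}\times Y})=w_n=qf_n/\|qf_n\| .\]
Hence $\spn\pi(\Gamma)v=q(\mathcal D)$. If $\mathcal D_0$ is spanned by finitely many of the indicators, the orbit of $v$ contains a dense subset of the sphere of $q(\mathcal D_0)$. Thus $v$ is saturating.
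\end{proof}

\section{Invariant subspaces over acylindrically hyperbolic groups}\label{sec:hyp}
We use the following facts from \cite[Section 6]{DGO} and \cite[Section 5]{Hu}. The quotient $\Gamma$ of an acylindrically hyperbolic group by its maximal finite normal subgroup acts acylindrically and non-elementarily on a geodesic hyperbolic space. Moreover, $\Gamma$ contains a loxodromic element $\gamma$ whose maximal virtually cyclic overgroup is $\langle\gamma\rangle$. Consequently, an element sending one of the fixed points $\gamma^\pm$ to one of them lies in $\langle\gamma\rangle$, and distinct conjugates of $\langle\gamma\rangle$ intersect trivially.

\begin{proposition}\label{prop:hyp}
Such a group $\Gamma$ has a thin family.
\end{proposition}
\begin{proof}
Fix a base point $o$, and write $g$ for $go$ and $|g|$ for $d(o,go)$. Let $(\cdot|\cdot)$ be the Gromov product at $o$, and let $\delta$ be a hyperbolicity constant valid also for boundary points. Choose a free subgroup $L$ of rank two whose orbit map is a quasi-isometric embedding, and $s>0$ with $\sum_{h\in L}e^{-s|h|}=\infty$.

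Let $\TT$ consist of the symmetric sets $A\ni1$ such that $\sum_{a\in A}e^{-s|a|}<\infty$ and all geodesics $[o,a]$, $a\in A$, lie in a bounded neighbourhood of $A$. Then (T1) holds. To prove (T2), fix $A\in\TT$.

\smallskip\noindent\textbf{Choice of $t$.}
There is $\xi\in\partial L$ with $C_0=\sup_{a\in A}(\xi|a)<\infty$. Otherwise, by the Morse lemma, every point of $L$ would be within a fixed distance of some $[o,a]$, hence of $A$. Balls of a fixed radius contain boundedly many points of $L$, so the series over $L$ would converge.

Let $U$ be an open neighbourhood of $\xi$, in the space together with its boundary, on which $(\cdot|\xi)>C_0+\delta$. Then $(x|a)\le C_0+\delta$ for $x\in U$ and $a\in A$. Also $(ax|a)=|a|-(x|a^{-1})$, up to a constant if $x$ is a boundary point. So for all $a$ outside a finite set $A_0\subseteq A$ we get
\[(ax|x')\le C_0+2\delta,\qquad x,x'\in U.\]

By north--south dynamics, infinitely many conjugates of $\langle\gamma\rangle$ have both fixed points in $U$. Choose one, $\langle\eta\rangle$, that misses $A_0\setminus\{1\}$. Then no $a\in A_0\setminus\{1\}$ sends a fixed point of $\eta$ to a fixed point of $\eta$. Hence there is $C$ such that for all large $N$, the element $t=\eta^N$ satisfies, for all $a\in A$,
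\begin{equation}\label{eq:trans}
(t^{\eps}|a)\le C,\qquad\text{and}\qquad(at^{\eps}|t^{\eps'})\le C\quad\text{unless $a=1$ and $\eps=\eps'$}.
\end{equation}

\smallskip\noindent\textbf{Admissible words.}
For an admissible word \eqref{eq:word}, put $h_0=a_0$ and $h_i=t^{\eps_i}a_i$. By \eqref{eq:trans},
\[|h_i|\ge|t|+|a_i|-2C,\qquad(h_i|t^{\eps_i})\ge|t|-C,\qquad(h_{i-1}^{-1}|t^{\eps_i})\le C\]
for $1\le i\le m$. For large $N$ it follows that $(h_{i-1}^{-1}|h_i)\le C+\delta$. Downward induction on $i$ then gives $(h_{i-1}^{-1}|h_i\cdots h_m)\le C+2\delta$, whence
\[|w|\ge\sum_{i=0}^m|a_i|+m(|t|-4C-4\delta).\]
For large $N$ this shows that $1\notin W(A,t)$ and, by summing a geometric series in $m$, that $\sum_{w\in W(A,t)}e^{-s|w|}<\infty$.

By the local-to-global principle, the broken geodesic through the points $h_0\cdots h_i$ is a quasi-geodesic with constants independent of $w$. So $[o,w]$ stays uniformly close to it. Its initial segment is uniformly close to $A$, and its $i$-th segment is uniformly close to $h_0\cdots h_{i-1}t^{\eps_i}A\subseteq W(A,t)$. Thus $A\cup W(A,t)\in\TT$.
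\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Proposition \ref{prop:hyp} and Theorem \ref{thm:glue} to $\Gamma$. Pull the action back to $G$ and use Lemma \ref{lem:transfer} with $m=1$.
\end{proof}

\section{Invariant subspaces over linear groups}\label{sec:lin}
Let $k$ be a local field and $V=k^d$, with the Euclidean norm if $k$ is archimedean and the maximum norm otherwise. For $x\in\mathrm{GL}(V)$ put $\kappa(x)=\|\wedge^2x\|/\|x\|^2\le1$. On $\mathbb P(V)$ we use the metric $d(z,z')=\|z\wedge z'\|/\|z\|\|z'\|$, so that
\begin{equation}\label{eq:contr}
d(xz,xz')\le\frac{\|\wedge^2x\|\,\|z\|\,\|z'\|}{\|xz\|\,\|xz'\|}.
\end{equation}
An element is \emph{proximal} if it has a simple eigenvalue of strictly largest modulus. If $\gamma$ and $\gamma^{-1}$ are proximal, scalar multiples of $\gamma^{\pm N}$ converge to rank-one operators $\xi^\pm\otimes\eta^\pm$, with unit vectors $\xi^\pm\in V$ and $\eta^\pm\in V^*$. We have $\eta^\eps(\xi^\eps)\ne0$ and $\eta^{-\eps}(\xi^\eps)=0$.

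\subsection{The choice of a representation}
We need $\eta^{-}(b\xi^{+})\ne0$, after a suitable conjugation, for \emph{every} $b\ne1$. This can fail in a given proximal representation, a phenomenon related to the generalized identities of Tomanov \cite{To}. The next lemma finds a representation in which it holds.

\begin{lemma}\label{lem:rep}
Let $G$ be a finitely generated linear group in characteristic zero that is not virtually solvable. Then a subgroup of finite index maps onto a group $\Gamma\le\mathrm{GL}(V)$, with $V$ of dimension at least two over a local field, such that:
\begin{itemize}
\item[(i)] the Zariski closure of $\Gamma$ is connected and irreducible on $V$;
\item[(ii)] there is $\gamma\in\Gamma$ with $\gamma$ and $\gamma^{-1}$ proximal;
\item[(iii)] for all $b\in\Gamma\setminus\{1\}$ and all signs $\eps,\eps'$, the function $g\mapsto\eta^{\eps'}(g^{-1}bg\xi^\eps)$ is not identically zero on $\Gamma$.
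\end{itemize}
\end{lemma}
\begin{proof}
A subgroup of finite index maps onto a Zariski dense subgroup $\Gamma$ of a simple adjoint Chevalley group $\mathbf G$ over a finitely generated subfield of $\mathbb C$. Passing to finite index again, we may assume that no element of $\Gamma$ has a root of unity other than $1$ as an eigenvalue in the adjoint representation \cite[Theorem 6.11]{Ra}. Some element is not unipotent, so it has an eigenvalue of infinite order. By \cite[Lemma 4.1]{Ti}, the field extends to a local field $k$ in which this eigenvalue has modulus different from $1$. Then $\Gamma\le\mathbf G(k)$ is unbounded.

Let $\mu$ be the Cartan projection and $\iota$ the opposition involution, so that $\mu(x^{-1})=\iota\mu(x)$. For a dominant weight $\omega$ in the root lattice, let $\rho_\omega$ be the irreducible representation with highest weight $\omega$. For a simple root $\alpha$, let $\omega_\alpha$ be a positive multiple of its fundamental weight lying in the root lattice. Then
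\[\log\|\rho_\omega(x)\|=\omega(\mu(x))+O(1),\qquad\log\kappa(\rho_{\omega_\alpha}(x))=-\alpha(\mu(x))+O(1).\]
Let $\Theta\ne\emptyset$ be the set of simple roots $\alpha$ for which $\alpha\circ\mu$ is unbounded on $\Gamma$. For $\alpha\in\Theta$, the representation $\rho_{\omega_\alpha}$ and its dual are strongly irreducible and proximal on $\Gamma$. Hence some $\gamma\in\Gamma$ is proximal in both \cite[Chapters 4 and 6]{BQ}.

Let $c_\omega(x)$ be the matrix entry of $\rho_\omega(x)$ from the highest to the lowest weight vector. Call $b$ \emph{$\omega$-good} if $c_\omega$ does not vanish identically on its conjugacy class in $\mathbf G$. Let $\theta$ be the highest root.

\smallskip\noindent\textbf{Claim 1.} Every $b\in\Gamma\setminus\{1\}$ is $\theta$-good.

\smallskip\noindent\textit{Proof of Claim 1.}
Work over $\bar k$, with the Killing form $B$. An element $b$ fails to be $\theta$-good exactly when $B(\mathrm{Ad}(b)u,u)=0$ for every conjugate $u$ of a long root vector. This condition is Zariski closed and invariant under conjugation.

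Suppose that $b$ satisfies it. Then so does its semisimple part $b_s$, which lies in the closure of its class. We may place $b_s$ in the maximal torus. If $(e,h,f)$ is the $\mathfrak{sl}_2$-triple of a long root $\beta$, then $u=e+h-f$ is conjugate to $e$, and
\[0=B(\mathrm{Ad}(b_s)u,u)=B(e,f)\big(2-\beta(b_s)-\beta(b_s)^{-1}\big).\]
So $\beta(b_s)=1$ for all long roots. These span a sublattice of finite index, so $b_s$ has finite order and is therefore trivial. Thus $b$ is unipotent. The closure of any non-trivial unipotent class contains $\exp(e)$. But $B(\mathrm{Ad}(\exp e)f,f)=-B(e,f)\ne0$, so $b=1$.

\smallskip
Fix a simple root $\alpha_0$ with $\theta(\alpha_0^\vee)>0$. Choose $\alpha\in\Theta$ closest to $\alpha_0$ in the Dynkin diagram, and $\gamma$ for $\alpha$ as above.

\smallskip\noindent\textbf{Claim 2.} Every $b\in\Gamma\setminus\{1\}$ is $\omega_\alpha$-good.

\smallskip\noindent\textit{Proof of Claim 2.}
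Write $\gamma^n=m_na_nm_n'$ in the Cartan decomposition and put $\mu_n=\mu(\gamma^n)$. Both $\alpha(\mu_n)$ and $\alpha(\iota\mu_n)$ tend to infinity. Along a subsequence, $m_n\to m$. By Claim 1 and Zariski density, there is $g\in\Gamma$ with $c_\theta((gm)^{-1}b\,gm)\ne0$. Put
\[x_n=\gamma^{-n}g^{-1}bg\gamma^n\in\Gamma,\qquad\nu_n=\mu_n+\iota\mu_n-\mu(x_n).\]
Up to bounded factors, $x_n$ is $a_n^{-1}y_na_n$, where $y_n=(gm_n)^{-1}b\,gm_n$ converges. In a weight basis for $\rho_\omega$, this conjugation multiplies the modulus of an entry from weight $\chi$ to weight $\chi'$ by $e^{(\chi-\chi')(\mu_n)}$. The largest factor is $e^{\omega(\mu_n+\iota\mu_n)}$, and it applies to the entry $c_\omega$. Hence all $\omega_\beta(\nu_n)$ are bounded below, and $\theta(\nu_n)$ is bounded. Therefore $\omega_{\alpha_0}(\nu_n)$ is bounded.

Suppose that $b$ is not $\omega_\alpha$-good, so that $c_{\omega_\alpha}(y_n)=0$. In $\rho_{\omega_\alpha}$, every weight other than the highest differs from it by a sum of simple roots that includes $\alpha$. So each remaining entry loses a factor $e^{\alpha(\mu_n)}$ or $e^{\alpha(\iota\mu_n)}$, and $\omega_\alpha(\nu_n)\to\infty$.

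Pass to a subsequence along which each $\omega_\beta(\nu_n)$ is bounded or tends to $+\infty$. Up to positive factors, these are the coordinates of $\nu_n$ in the basis of simple coroots. Let $\beta$ be the first vertex on the path from $\alpha$ to $\alpha_0$ whose coordinate is bounded. The coordinate of the preceding vertex tends to $+\infty$, and the off-diagonal Cartan integers are non-positive. Hence $\beta(\nu_n)\to-\infty$, and so $\beta(\mu(x_n))\to+\infty$. Thus $\beta\in\Theta$ is closer to $\alpha_0$ than $\alpha$, a contradiction.

\smallskip
Now realize $\Gamma$ by the faithful representation $\rho_{\omega_\alpha}$. Properties (i) and (ii) hold. Conjugate the semisimple part of $\gamma$ over $\bar k$ into the maximal torus, with dominant absolute values. Then $\xi^+$ and $\xi^-$ become the highest and lowest weight vectors, and $\eta^\pm$ their coordinate functionals. For $\eps'=-\eps$, the function in (iii) is non-zero on $\mathbf G$ by Claim 2, using the longest Weyl element if $\eps=-1$. For $\eps'=\eps$ it is non-zero because $b$ is conjugate into a Borel subgroup fixing the line of $\xi^\eps$. Zariski density gives (iii).
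\end{proof}

\subsection{Thin families}
\begin{proposition}\label{prop:lin}
A finitely generated group $\Gamma\le\mathrm{GL}(V)$ satisfying (i)--(iii) has a thin family.
\end{proposition}
\begin{proof}
Let $g_n$ be the simple random walk on $\Gamma$, and let $\Gamma$ act on $V^*$ by $g\eta=\eta\circ g^{-1}$. We use the theorems of Furstenberg and Guivarc'h \cite[Proposition 4.7 and Theorem 14.1]{BQ}. Almost surely, all limit points of the normalized operators $g_n$ have rank one and a common image $x_\infty\in\mathbb P(V)$. Likewise on $V^*$, with image $y_\infty$. Moreover, there are $s,C>0$ such that, for all unit vectors $y\in V^*$, $z\in V$ and all $r>0$,
\begin{equation}\label{eq:holder}
\Pr(|y(x_\infty)|\le r)\le Cr^s,\qquad\Pr(|y_\infty(z)|\le r)\le Cr^s.
\end{equation}
Here points of projective space are represented by unit vectors.

If $\sum_{a\in A}\kappa(a)^s<\infty$, every limit in $\mathbb P(\mathrm{End}\,V)$ of distinct elements of $A$ has the form $z\otimes y$. Let $\Lambda(A)\subseteq\mathbb P(V)$ and $\Lambda^*(A)\subseteq\mathbb P(V^*)$ be the sets of these $z$ and $y$. Let $\TT$ consist of the symmetric sets $A\ni1$ for which the series converges and both $\Lambda(A)$ and $\Lambda^*(A)$ have zero $s$-dimensional Hausdorff measure. Then (T1) holds. To prove (T2), fix $A\in\TT$.

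\smallskip\noindent\textbf{Choice of $t$.}
Cover $\Lambda(A)$ and $\Lambda^*(A)$ by balls of radii $r_i$ with $\sum r_i^s$ arbitrarily small, and apply \eqref{eq:holder}. It follows that almost surely $y(x_\infty)\ne0$ for all $y\in\Lambda^*(A)$ and $y_\infty(z)\ne0$ for all $z\in\Lambda(A)$. Fix such a trajectory. By compactness there are neighbourhoods $U\ni x_\infty$ and $U^*\ni y_\infty$, a finite set $A_0\subseteq A$, and $c>0$ such that
\[|\eta(a\xi)|\ge c\|a\|\qquad(\xi\in U,\ \eta\in U^*,\ a\in A\setminus A_0).\]

Let $f(g)$ be the product of the functions in (iii) over all $b\in A_0\setminus\{1\}$ and all signs. By (i), $f$ is a non-zero regular function on the Zariski closure. Along a subsequence, the normalized $g_n$ converge to rank-one operators $P$ on $V$ and $P^*$ on $V^*$. By (i), the set $\Omega$ of $h\in\Gamma$ with $Ph\xi^\pm\ne0$ and $P^*h\eta^\pm\ne0$ is Zariski dense.

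The left translates of $f$ span a finite-dimensional space. So there is a finite set $\Omega_0\subseteq\Omega$ on which none of them vanishes identically. For large $n$, all $h\in\Omega_0$ satisfy $g_nh\xi^\pm\in U$ and $g_nh\eta^\pm\in U^*$, and one of them satisfies $f(g_nh)\ne0$. Conjugate $\gamma$ by this $g_nh$ and decrease $c\le1$. Then, for all $a\in A$,
\begin{equation}\label{eq:trans2}
|\eta^{\eps'}(a\xi^\eps)|\ge c\|a\|\qquad\text{unless $a=1$ and $\eps'=-\eps$}.
\end{equation}
We take $t=\gamma^N$ with $N$ large.

\smallskip\noindent\textbf{Admissible words.}
Choose closed balls $B^\pm\subseteq\mathbb P(V)$ around $\xi^\pm$ on which \eqref{eq:trans2} persists with $c/2$. In particular, $\|az\|\ge\frac c2\|a\|$ for all $a\in A$ and $z\in B^\pm$. For large $N$, outside the exceptional case,
\[t^{\eps'}aB^\eps\subseteq B^{\eps'},\qquad\|t^{\eps'}az\|\ge\tfrac c4\|t^{\eps'}\|\|a\|\quad(z\in B^\eps).\]
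Say that $\eps$ is \emph{allowed} after an admissible word $w$ if $a_m\ne1$ or $\eps=\eps_m$. For such $\eps$ and $z\in B^\eps$, iteration shows that $\|wz\|$ is at least $(c/4)^{m+1}$ times the product of the norms of the letters. Put
\[R(w)=(4/c)^{2m+2}\prod_{i=0}^m\kappa(a_i)\prod_{i=1}^m\kappa(t^{\eps_i}).\]
Submultiplicativity of $\|\wedge^2\cdot\|$ and \eqref{eq:contr} give
\begin{equation}\label{eq:R}
\kappa(w)\le R(w),\qquad\operatorname{diam}(wB^\eps)\le R(w),\qquad d(wz,wz')\le R(w),
\end{equation}
where $z\in B^\eps$ and $z'$ is a unit vector with $\|wz'\|=\|w\|$.

Since $\kappa(t^{\pm1})\to0$ as $N\to\infty$, we can fix $N$ so that $R(w)<1$ for all admissible words and $\sum_wR(w)^s<\infty$. As $\kappa(1)=1$, we get $1\notin W:=W(A,t)$. Also $\sum_{w\in W}\kappa(w)^s<\infty$.

\smallskip\noindent\textbf{Limit sets.}
Let $x\in\Lambda(W)$ come from distinct admissible words $w_n$. By \eqref{eq:R}, $x=\lim w_n\xi_n$, where $\xi_n\in\{\xi^+,\xi^-\}$ matches the last exponent of $w_n$. After a diagonal extraction, one of two cases holds.

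In the first case, the $w_n$ share a prefix $u$, which is followed by pairwise distinct letters $a^{(n)}\in A$. Then $w_n\xi_n=ua^{(n)}z_n$ with $z_n\in B^\pm$. Since $\|a^{(n)}z_n\|\ge\frac c2\|a^{(n)}\|$, we get $x\in u\Lambda(A)$. The set $\Gamma\Lambda(A)$ is null, being a countable union of Lipschitz images of a null set.

In the second case, the $w_n$ converge letter by letter to an infinite admissible word. Then $x\in wB^\eps$ for infinitely many admissible $w$ with $\eps$ allowed. The set of all such $x$ is null, because $\sum\operatorname{diam}(wB^\eps)^s<\infty$.

So $\Lambda(W)$ is null. Condition \eqref{eq:trans2} is preserved by transposition, so for large $N$ the same argument on $V^*$ shows that $\Lambda^*(W)$ is null. Hence $A\cup W\in\TT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For (1)$\Rightarrow$(2), combine Lemma \ref{lem:rep}, Proposition \ref{prop:lin}, Theorem \ref{thm:glue} and Lemma \ref{lem:transfer}, noting that $L_p[0,1]^m$ is isomorphic to $L_p[0,1]$. Taking $p=2$ gives (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(1) follows from Theorem \ref{thm:C}, which we prove next.
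\end{proof}

\section{Invariant subspaces over solvable groups}\label{sec:solv}
In this section groups are countable and Hilbert spaces are complex and separable. For a projective unitary representation of $G$ on $H$, call a finite set $\mathcal V\subseteq H$ \emph{norming} if, for some $c>0$,
\[\sup_{g\in G,\,v\in\mathcal V}|\langle gv,w\rangle|\ge c\|w\|,\qquad w\in H.\]
The existence of a finite norming set passes to closed invariant subspaces and to subgroups of finite index. We shall show that for solvable $G$ it forces $\dim H<\infty$.

Let $G$ act unitarily on $K$, and let $A$ be an abelian normal subgroup. Write $K=\int_{\hat A}^\oplus K_\chi\,d\nu(\chi)$, where $\nu$ is a measure of maximal spectral type. Then $G/A$ acts on $L_2(\nu)$ by the Koopman representation, which preserves positivity. For $x\in K$ define $|x|\in L_2(\nu)$ by $|x|(\chi)=\|x(\chi)\|$. We have
\[|gx|=g|x|,\qquad|\langle x,y\rangle|\le\langle|x|,|y|\rangle,\qquad\big\||x|-|y|\big\|\le\|x-y\|.\]
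A bounded sequence $(y_n)$ is \emph{almost invariant} if $\|gy_n-y_n\|\to0$ for every $g\in G$.

\begin{lemma}\label{lem:uniform}
Let a solvable group $G$ act unitarily on $K$. If $x$ is orthogonal to the invariant vectors and $(y_n)$ is almost invariant, then $\sup_{g\in G}|\langle gx,y_n\rangle|\to0$.
\end{lemma}
\begin{proof}
We use induction on the derived length, the case of the trivial group being clear. Let $A$ be the last non-trivial derived subgroup. The $A$-invariant component of $x$ is handled by the inductive hypothesis for $G/A$. So assume that $|x|$ vanishes at the trivial character.

Write $|x|=f_0+f_1$, where $f_1$ is invariant and $f_0$ is orthogonal to the invariant vectors of $L_2(\nu)$. Then
\[|\langle gx,y_n\rangle|\le|\langle gf_0,|y_n|\rangle|+|\langle f_1,|y_n|\rangle|.\]
The sequence $(|y_n|)$ is almost invariant, so the first term tends to $0$ uniformly in $g$ by induction. Almost invariance under $A$ means that the measures $|y_n|^2\nu$ concentrate near the trivial character. That character is fixed by $G$, so $f_1$ vanishes there too. Hence the second term tends to $0$.
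\end{proof}

\begin{lemma}\label{lem:key}
Let a solvable group $G$ have a projective unitary representation on $H\ne0$, and let $A$ be an abelian normal subgroup with no non-zero finite-dimensional invariant subspace. Then there is no finite norming set.
\end{lemma}
\begin{proof}
The group $G$ acts unitarily on $K=H\otimes\bar H$; write $[\xi,\eta]=\xi\otimes\bar\eta$. If a Hilbert--Schmidt operator $T\ne0$ were an eigenvector of $A$, then $T^*T$ would have a non-zero finite-dimensional $A$-invariant eigenspace. So $A$ has no eigenvectors in $K$, and $\nu$ is non-atomic.

Fix a finite set $\mathcal V\subseteq H$ and $\eps>0$. It suffices to find a random vector $w$ with
\[\EE\|w\|^2=1,\qquad\EE\sup_{g,v}|\langle gv,w\rangle|^2\le7\eps.\]

Put $f=\sum_{v\in\mathcal V}\big|[v,v]\big|$. Let $\Sigma\subseteq\hat A$ be the largest support of an invariant vector of $L_2(\nu)$. Then $f_0=f\mathbf 1_{\hat A\setminus\Sigma}$ is non-negative and orthogonal to the invariant vectors. A large multiple $\varphi\ge0$ of an invariant vector with support $\Sigma$ satisfies $\|(f\mathbf 1_\Sigma-\varphi)_+\|<\eps$. Since $|\langle gv,w\rangle|^2=\langle g[v,v],[w,w]\rangle$, we obtain
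\begin{equation}\label{eq:split}
\sup_{g,v}|\langle gv,w\rangle|^2\le\eps\|w\|^2+\big\langle\varphi,|[w,w]|\big\rangle+\sup_g\big\langle gf_0,|[w,w]|\big\rangle.
\end{equation}

\smallskip\noindent\textbf{The second term.}
Fix integers $m,L$ with $\|\varphi\|^2/m<\eps^2/2$ and $\|\varphi\|/\sqrt L<\eps$, and let $\lambda=\varphi^2\nu$. For any $\delta>0$ we can choose $a_1,\dots,a_m\in A$ such that $|\hat\lambda(a_ia_j^{-1})|<\eps^2/2$ for $i\ne j$, and such that their unitary lifts $u_j$ commute up to scalars within $\delta$ of $1$. Indeed, choose them one at a time. The commutation condition defines a Bohr set, which has positive density along a F\o lner sequence of $A$. The other condition fails only on a set of density zero, by Wiener's lemma. The function $p(\chi)=\frac1m\sum_j\chi(a_j)$ then satisfies $\|p\varphi\|<\eps$.

Let $w_0$ be any random vector with $\EE\|w_0\|^2=1$. Let $z_1,\dots,z_m$ be uniform on the unit circle, independent of each other and of $w_0$. Set
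\[w=L^{-m/2}\prod_{j=1}^m\Big(\sum_{l=0}^{L-1}(z_ju_j)^l\Big)w_0.\]
Orthogonality of the monomials in $z$ gives $\EE\|w\|^2=1$. If the $u_j$ commuted, telescoping would give $\EE\|z_ju_jw-w\|^2=2/L$. We fix $\delta$, depending only on $m$ and $L$, so that this expectation is at most $3/L$. Writing $1=p+(1-p)$, we get
\[\big\langle\varphi,|[w,w]|\big\rangle\le\|p\varphi\|\|w\|^2+\frac{2\|\varphi\|}{m}\sum_{j=1}^m\|w\|\,\|z_ju_jw-w\|.\]
The expectation is at most $\eps+2\sqrt3\,\eps<5\eps$, whatever $w_0$ is.

\smallskip\noindent\textbf{The third term.}
The function $|[w,w]|$ is at most a finite sum of functions $|[uw_0,u'w_0]|$, where $u,u'$ range over a fixed finite set of lifts of elements of $A$. So it suffices to find random vectors $w_n$ with $\EE\|w_n\|^2=1$ such that, for all such $u,u'$,
\begin{equation}\label{eq:goal}
\EE\sup_g\big\langle gf_0,|[uw_n,u'w_n]|\big\rangle\to0.
\end{equation}
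We can then take $w_0=w_n$ for a large $n$.

Let $(\Phi_n)$ be a two-sided F\o lner sequence of $G$, let $\xi$ be a unit vector, and let $\zeta_g$ be independent standard complex Gaussians. Using fixed lifts, put
\[w_n=|\Phi_n|^{-1/2}\sum_{g\in\Phi_n}\zeta_g\,g\xi.\]
The mean of $[uw_n,u'w_n]$ has the same norm as $|\Phi_n|^{-1}\sum_{g\in\Phi_n}g[\xi,\xi]$. This tends to $0$ by the mean ergodic theorem. So we may replace $[uw_n,u'w_n]$ by its centred version
\[y_n=|\Phi_n|^{-1}\sum_{g,h\in\Phi_n}(\zeta_g\bar\zeta_h-\delta_{gh})\,[ug\xi,u'h\xi].\]
The variables $\zeta_g\bar\zeta_h-\delta_{gh}$ are orthonormal. Hence, pointwise on $\hat A$,
\[F_n^2:=\EE|y_n|^2=|\Phi_n|^{-2}\sum_{g,h\in\Phi_n}\big|[ug\xi,u'h\xi]\big|^2.\]
We have $\|F_n\|=1$. Fixed left translates of $(\Phi_n)$ are F\o lner sequences, so the measures $F_n^2\nu$ are almost invariant in total variation. Thus $(F_n)$ is almost invariant in $L_2(\nu)$, and Lemma \ref{lem:uniform} gives $\sup_g\langle gf_0,F_n\rangle\to0$.

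Moments of a Gaussian chaos of degree two are comparable \cite[Theorem 5.10]{Ja}, and Minkowski's inequality extends this to Hilbert space values. So $\EE|y_n|^4\le CF_n^4$ pointwise, with $C$ absolute. For $R>0$ it follows that
\[\EE\big\||y_n|\,\mathbf 1_{\{|y_n|>RF_n\}}\big\|^2\le C/R^2.\]
Since $gf_0\ge0$, we conclude that
\[\EE\sup_g\langle gf_0,|y_n|\rangle\le R\sup_g\langle gf_0,F_n\rangle+\sqrt C\,\|f_0\|/R.\]
Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{eq:goal}. The expectation of \eqref{eq:split} can therefore be made at most $7\eps$.
\end{proof}

\begin{proposition}\label{prop:solv}
A projective unitary representation of a virtually solvable group with a finite norming set is finite-dimensional.
\end{proposition}
\begin{proof}
We may assume that $G$ is solvable, and we use induction on the derived length. For the trivial group, $\mathcal V$ spans $H$. In general, let $A$ be the last non-trivial derived subgroup. The closed span of the finite-dimensional $A$-invariant subspaces is $G$-invariant, and its orthogonal complement is zero by Lemma \ref{lem:key}. So $H$ is an orthogonal sum of isotypic components for the group of unitary lifts of $A$, and $G$ permutes these components.

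There are only finitely many of them. Otherwise, choose $j$ components whose sum contains each $v\in\mathcal V$ up to an error $\eps$. Let $w$ be $n^{-1/2}$ times a sum of unit vectors from $n$ distinct components. Then $|\langle gv,w\rangle|\le\|v\|\sqrt{j/n}+\eps$ for all $g$ and $v$, which is impossible for small $\eps$ and large $n$.

Let $G'\supseteq A$ be the subgroup of finite index preserving every component. A component has the form $H_1\otimes H_2$, where $H_1$ is finite-dimensional and the lifts of $A$ span $B(H_1)\otimes1$. Each $g\in G'$ normalizes this algebra, so it acts as $g_1\otimes g_2$. The map $g\mapsto g_2$ is a projective representation of $G'/A$. For an orthonormal basis $(e_i)$ of $H_1$,
\[\Big|\Big\langle(g_1\otimes g_2)\sum_ie_i\otimes v_i,\ e_1\otimes w\Big\rangle\Big|\le\sum_i|\langle g_2v_i,w\rangle|.\]
Hence $H_2$ has a finite norming set, and it is finite-dimensional by induction.
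\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X$ be such a subspace. Since $G$ is amenable, averaging gives an equivalent invariant inner product on $X$. For $s\in S$, choose $v_s\in X$ with $f(s)=\langle f,v_s\rangle$ for all $f\in X$. Then
\[\Lip(f)=\sup_{g,s}|(g^{-1}\cdot f)(s)|=\sup_{g,s}|\langle f,g\cdot v_s\rangle|.\]
So the orbits of the $v_s$ span a dense subspace, $X$ is separable, and $\{v_s:s\in S\}$ is norming for the complexification of $X$. By Proposition \ref{prop:solv}, $X$ is finite-dimensional.
\end{proof}

\end{document}
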